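\documentclass[reprint,amsmath,amssymb,prx,aps,nobalancelastpage]{revtex4-2}
\usepackage{amsthm,mathtools}
\usepackage[colorlinks,allcolors=blue]{hyperref}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathbb E}
\newcommand{\Z}{\mathbb Z}
\newcommand{\sw}{\sigma^2_{\rm worst}}
\DeclareMathOperator{\tr}{Tr}
\DeclareMathOperator{\diag}{diag}

\begin{document}
\title{Sample-optimal Gaussian tomography at the light-cone limit}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Quantum gas microscopes record densities, so coherences between lattice sites must be converted into densities before they can be measured. Kiser, McGinley and Malz proposed to do this with non-interacting quenches. For a chain of $N$ sites, their global scheme uses about $N^2$ ancillas and $0.75N$ hopping times, and has a numerically fitted worst-case variance $\sim N^{2.88}$. We prove that a random phase imprint followed by free tunneling achieves variance $O(N)$, with no ancillas and no local control, in time $\tau N$ for any $\tau>1/4$. More generally, in a hard-wall box of any dimension $d$, every correlation of range $r$ is estimated in time $\tau r$ with variance $O(r^d)$, for every state and independently of system size. Both resources are optimal: no single-copy measurement improves the variance by more than a constant factor, and for $\tau<1/4$ exponentially many samples are needed. We also determine, up to a constant, all achievable monotone trade-offs between the variances at different distances. For long ranges in a long chain, a variant with one fixed evolution time comes within a factor $\pi/2$ of the single-copy limit.
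\end{abstract}
\maketitle

\section{Introduction}
Cold fermions in optical lattices can be imaged site by site. Currents, kinetic energies and long-range coherence do not appear in these images, because they are off-diagonal in the occupation basis. They can be accessed with superlattices~\cite{Impertro}, engineered long-distance couplings~\cite{Ardila} or matter-wave optics~\cite{Weitenberg,Su}. A less demanding option is to let the atoms tunnel without interactions before imaging them~\cite{Gluza,Tran,Denzler,KMM}.

The statistical cost of measuring the correlation matrix is understood when arbitrary mode rotations are available. Fermionic shadows~\cite{Zhao,Low} and joint measurements~\cite{McNulty,Majsak} estimate every entry with variance $O(N)$ on $N$ modes, which is optimal for single-copy measurements~\cite{King}. At low filling, $N$ can be replaced by the particle number~\cite{Koizumi}. These protocols rely on individually programmed couplings.

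Much less is known under global control. Denzler \emph{et al.}~\cite{Denzler} guarantee $O(N^2\log N)$ samples at fixed accuracy on a ring, and their bound on the nearest-neighbor evolution time is $O(N^4)$. Tran \emph{et al.}~\cite{Tran} argued, with numerical support, that the light cone should set the quench time. Our starting point is the work of Kiser, McGinley and Malz (KMM)~\cite{KMM}, who add a quasiperiodic potential to the hopping. They find numerically that nearest-neighbor observables have a size-independent cost. For arbitrary correlations they expand a chain into a plane, and fit variances $\sim N^{1.88}$ for an average observable and $\sim N^{2.88}$ for the worst one.

Here we prove that global control attains the optimal sample complexity and the optimal evolution time together (Table~\ref{tab}). We apply the potential and the hopping one after the other. The potential marks each pair of sites with its own random phase, and the hopping then only has to make the two sites interfere.

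Placing random phases before a fixed rotation is a known way to simplify a shadow channel~\cite{Liu}, and random signs play this role in Refs.~\cite{McNulty,Majsak}. Our contribution is to show that bare nearest-neighbor hopping, stopped just after two light cones touch, is a good enough rotation. This holds next to hard walls and for states with arbitrary density correlations.

\begin{table}[b]
\begin{ruledtabular}
\begin{tabular}{llll}
 & Ancillas & Time & $\sw$\\ \hline
KMM (numerical) & $N^2+10N$ & $0.75N$ & $\sim N^{2.88}$\\
Theorem~\ref{thm:main} & none & $\tau N$ & $O(N)$\\
Theorem~\ref{thm:fixed} & $\approx N$ reached & $\approx N/4$ & $\le\pi N/4$\\
Lower bounds & any (empty) & $\approx N/4$ & $\ge N/4$
\end{tabular}
\end{ruledtabular}
\caption{Cost of measuring the full correlation matrix of a chain of $N$ sites, to leading order in $N$. The constant $\tau$ can be arbitrarily close to $1/4$. Both theorems hold in every dimension.}
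\label{tab}
\end{table}

\section{Setting}
Spinless fermions occupy the box $\Lambda=\{1,\dots,L\}^d$ with $N=L^d$ sites. Given copies of an arbitrary state $\rho$, we want to estimate
\begin{equation}
C_{xy}=\tr[\rho\,c_x^\dagger c_y].
\end{equation}
The pair $(x,y)$ has separations $m_i=|x_i-y_i|$ and \emph{range} $\max_im_i$. We target all pairs of range at most $r\ge1$. Constant $r$ is the local problem of KMM, and $r=L-1$ is their global problem.

The available Hamiltonian is
\begin{equation}\label{eq:H}
H=-\sum_{i,a}\zeta_i\,(c_a^\dagger c_{a+e_i}+{\rm h.c.})+h\sum_a\cos(k\cdot a+\phi)\,n_a .
\end{equation}
This is the Hamiltonian of KMM with one addition. The switch $\zeta_i\in\{0,1\}$ freezes tunneling along axis $i$, which is done by deepening the corresponding lattice beam.

We write $A\lesssim B$ if $A/B$ is bounded by a constant independent of $L$, $r$, the sites and the state.

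\section{Methods}
\emph{Experimental steps.---}A run has three steps.
\begin{enumerate}
\item With tunneling frozen, pulse the potential. This applies $\exp(-i\sum_a\theta_an_a)$ with known random phases $\theta_a$.
\item With the potential off, let the atoms tunnel along axis $i$ for a time $t_i$. We call this the flight. Its single-particle propagator $W$ is a tensor product of one-dimensional propagators.
\item Record the occupations $\hat n_j$.
\end{enumerate}
A fraction of the runs skips the first two steps. These plain snapshots give the densities $C_{xx}$.

We call the phases \emph{ideal} if they are independent and uniform. We state our theorems for ideal phases, which cosine pulses reproduce as accurately as needed.

\begin{proposition}\label{prop:pulse}
Theorems~\ref{thm:main}(a) and \ref{thm:fixed} remain valid, up to a bias $\eps<1$ per entry and an additive $\eps$ in the variances, for either of the following imprints.

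(A) Apply $O(\log(2r/\eps))$ pulses of any fixed area, each with independent uniform $\phi$ and $k$. For $d\le2$ one may instead take $k=2\pi(\cos\theta_{\rm L},\sin\theta_{\rm L})$ as in KMM, with a uniform laser angle $\theta_{\rm L}$.

(B) Apply one pulse with a fixed generic $k$, uniform $\phi$, and a random area of size polynomial in $r$ and $\log(1/\eps)$.

For $r=L-1$ and $\eps$ a small enough inverse power of $N$, the bias can be removed exactly, at the cost of a factor $1+o(1)$ in the worst-case variance.
\end{proposition}
The proof is in Appendix~\ref{app:pulse}. Imprint (A) has bounded strength and adds only a logarithmic time to the flight.

\emph{Postprocessing.---}For $x\ne y$ we use the estimator
\begin{equation}\label{eq:Y}
\hat Y_{xy}=e^{-i(\theta_x-\theta_y)}\sum_jw_j\hat n_j .
\end{equation}
The weights $w=w^{xy}$ depend on the flight times but not on $\theta$, and vanish for plain snapshots. We build them from the interference pattern of the two sites and its squared norm,
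\begin{equation}
g_j=W_{jx}\overline{W_{jy}},\qquad \lambda=\sum_j|g_j|^2 .
\end{equation}
The pattern decays exponentially outside the light cones of $x$ and $y$, so the reconstruction is local.

\section{Quantifying Sample Complexity}
We use two figures of merit. The first is
\begin{equation}
V_{xy}=\sup_\rho\E|\hat Y_{xy}-\E\hat Y_{xy}|^2 .
\end{equation}
If $V_{xy}\le V$ for all targeted pairs, medians of means from $R=O(V\eps^{-2}\log(N/\delta))$ runs estimate all of them to error $\eps$ with probability $1-\delta$.

The second is that of KMM. Let $\rho_*$ be maximally mixed on $\Lambda$, with any ancillas empty. For $O=\sum o_{xy}c_x^\dagger c_y$, let $\sigma_O^2$ be the variance of $\sum o_{xy}\hat Y_{xy}$ in $\rho_*$ at a fixed setting, averaged over settings. Let $\sw(r)$ be its supremum over $O$ of range at most $r$ with $\sum|o_{xy}|^2\le1$, and put $\sw=\sw(L-1)$. KMM minimize $\sigma_O^2$ over linear unbiased estimators, so any particular estimator bounds their quantity from above.

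Both figures of merit are controlled by
\begin{equation}
B=W^\dagger\diag(w)W,\quad f[w]_a=B_{aa}=\sum_jw_j|W_{ja}|^2 .
\end{equation}

\begin{lemma}\label{lem:phase}
Suppose the phases are ideal and $\E B_{xy}=1$. Then $\E\hat Y_{xy}=C_{xy}$ and
\begin{equation}\label{eq:V}
V_{xy}\le\E\|w\|_2^2+\E\|f[w]\|_1^2 .
\end{equation}
For off-diagonal $O$,
\begin{equation}\label{eq:sO}
\sigma_O^2\le\tfrac14\sum_{x\ne y}|o_{xy}|^2\,\E\|w^{xy}\|_2^2 .
\end{equation}
\end{lemma}
\begin{proof}
At a fixed setting, $\sum_jw_j\hat n_j$ is the outcome of measuring the normal operator
\begin{equation}\label{eq:Q}
Q=Q_0+\sum_{a\ne b}B_{ab}e^{i(\theta_a-\theta_b)}c_a^\dagger c_b
\end{equation}
on $\rho$, where $Q_0=\sum_aB_{aa}n_a$. The functions $e^{i(\theta_a-\theta_b)}$ with $a\neq b$ are orthonormal and have mean zero. This gives the mean of $\hat Y_{xy}$, and also
\[
\E_\theta\,Q^\dagger Q=Q_0^\dagger Q_0+\sum_{a\ne b}|B_{ab}|^2n_b(1-n_a).
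\]
Equation~\eqref{eq:V} follows from $\|Q_0\|\le\|f[w]\|_1$ and $\sum|B_{ab}|^2=\|w\|_2^2$.

The evolved reference state is Gaussian, and its correlation matrix is $\Pi/2$ for a projector $\Pi$. For a real diagonal matrix $b$, Wick's theorem gives the variance of $\sum b_j\hat n_j$ as
\[
\tfrac12\tr b^2\Pi-\tfrac14\tr(b\Pi)^2=\tfrac14\tr b^2-\tfrac14\tr[b(1-\Pi)]^2 .
\]
Hence the covariance matrix of the occupations is at most $1/4$. Apply this to $b=\sum o_{xy}e^{-i(\theta_x-\theta_y)}w^{xy}$ and use orthonormality again to obtain Eq.~\eqref{eq:sO}.
\end{proof}

The last term of Eq.~\eqref{eq:V} bounds the noise caused by the initial densities. Controlling it is the main difficulty in treating arbitrary states.

\section{Minimum requirements}
\textit{(1) Number of samples.---}The following trade-off is in the spirit of Gill and Massar~\cite{Gill}. Its second part is a local form of the bounds in Refs.~\cite{King,Koizumi}.

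\begin{proposition}\label{prop:kraft}
Consider any single-copy measurement, possibly using ancillas and interactions. If unbiased estimators of the $C_{xy}$ have variances $\sigma_{xy}^2$ in $\rho_*$, then for each $x$
\begin{equation}\label{eq:kraft}
\sum_y\sigma_{xy}^{-2}\le4 .
\end{equation}
Moreover, let $\eps\le1/24$. Any adaptive single-copy protocol that estimates each of $n$ off-diagonal entries in one row to error $\eps$ with probability $2/3$ needs $R\ge n/(648\eps^2)$ copies.
\end{proposition}
\begin{proof}
To a measurement effect $E$ associate the matrix $D_{xy}=\tr[Ec_x^\dagger c_y]/\tr E-\delta_{xy}/2$. Its spectrum lies in $[-\frac12,\frac12]$, so $\sum_y|D_{xy}|^2\le1/4$. For $y\ne x$ and $|z|\le1/4$, the state
\[
\rho_z=2^{-N}\big[1+4(z\,c_y^\dagger c_x+{\rm h.c.})\big]
\]
has $C_{xy}=z$. Its likelihood ratio to $\rho_*$ is $1+u$, with $u=8\,{\rm Re}(z\overline{D_{xy}})$. Unbiasedness implies $4\E_*[\hat Y_{xy}\overline{D_{xy}}]=1$, and $\E_*D=0$. Cauchy--Schwarz then gives $\sigma_{xy}^{-2}\le16\E_*|D_{xy}|^2$. For $y=x$, the states $2^{-N}[1+4z(n_x-\frac12)]$ with real $z$ give the same bound. Summing over $y$ proves Eq.~\eqref{eq:kraft}.

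Now take $z=3\eps$, so that $|u|\le1/2$ and $-\ln(1+u)\le-u+u^2$. The relative entropies of one outcome under $\rho_*$ with respect to the $n$ alternatives sum to at most $144\eps^2$. By the chain rule, for some alternative the whole record has relative entropy at most $144\eps^2R/n$. Distinguishing it from $\rho_*$ requires total variation distance $1/3$, and thus relative entropy $2/9$ by Pinsker's inequality.
\end{proof}

Equation~\eqref{eq:kraft} also applies to the setting-averaged variances of KMM. Indeed, one can subtract the setting-dependent fluctuation of the mean in $\rho_*$ without causing a bias. Consequently both $\max V_{xy}$ and $\sw(r)$ are at least $(r+1)^d/4$, and at least $(2r+1)^d/4$ if $L>2r$. The average of $\sigma_{xy}^2$ over all entries, which is the average-case variance of KMM, is at least $N/4$.

\textit{(2) Evolution time.---}Allow arbitrary site- and time-dependent potentials. Suppose tunneling along one axis, with coordinate $X$, is on for a total time $T$. We use the standard exponential-weight argument~\cite{Combes}. On one particle, the anti-Hermitian part of $e^{\gamma X}He^{-\gamma X}$ has norm at most $2\zeta\sinh|\gamma|$. Therefore
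\begin{equation}\label{eq:cone}
\|e^{\gamma X}We^{-\gamma X}\|\le e^{2T\sinh|\gamma|}.
\end{equation}
Let $x,y$ have separation $m$ along this axis. Weighting their columns with opposite exponents and applying Cauchy--Schwarz gives, for $\gamma>0$,
\begin{equation}\label{eq:overlap}
\sum_j|W_{jx}W_{jy}|\le e^{-\gamma m+4T\sinh\gamma}.
\end{equation}

\begin{proposition}\label{prop:time}
Suppose every run has $T\le(1-\eta)m/4$ with $0<\eta<1$. Estimating $C_{xy}$ to error below $1/2$ with probability $2/3$ then requires $R\ge\frac13\exp(\frac45\eta^{3/2}m)$ snapshots. This holds for adaptive settings, arbitrary postprocessing and any number of empty ancillas.
\end{proposition}
\begin{proof}
The states $(c_x^\dagger\pm c_y^\dagger)|0\rangle/\sqrt2$ have $C_{xy}=\pm1/2$ and outcome probabilities $|W_{jx}\pm W_{jy}|^2/2$. Their total variation distance is at most the sum in Eq.~\eqref{eq:overlap}, and it is subadditive over runs. Take $\gamma=\sqrt\eta$ and use $\sinh\gamma\le\gamma(1+\eta/5)$.
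\end{proof}

\section{Results}
\subsection{Estimating local and global observables without ancillas}
Fix $\tau\in(1/4,0.27]$. Implied constants may depend on $\tau$ and $d$.

\begin{theorem}\label{thm:main}
In the hard-wall box $\Lambda$, with ideal phases, there are unbiased estimators with the following properties.

(a) If the $t_i$ are independent and uniform in $[0,\tau r]$, then
\begin{equation}
V_{xy}\lesssim r^d\quad\text{and}\quad\sw(r)\lesssim r^d,
\end{equation}
where the first bound holds for all pairs of range at most $r$.

(b) Let $v:\{0,\dots,L-1\}^d\to(0,\infty]$ be nondecreasing in each coordinate, with $0<\sum_m1/v(m)\le4$. Then one distribution of flight times gives $V_{xy}\lesssim v(m_1,\dots,m_d)$ for all pairs at which $v$ is finite.
\end{theorem}

Part (a) matches Propositions~\ref{prop:kraft} and \ref{prop:time}. For $r=L-1$ it gives variance $O(N)$ in time $\tau N^{1/d}$.

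The condition $\sum1/v\le4$ in (b) is necessary for any single-copy protocol, by Eq.~\eqref{eq:kraft} with $x$ in a corner. Every monotone variance profile achievable with full quantum control is therefore achievable here, up to a constant. For example, a single data set gives variance $O(\ell^d\log^2(2\ell))$ at every range $\ell\ge1$.

The proof rests on two one-dimensional estimates, proved in Appendix~\ref{app:walls}.

\begin{lemma}\label{lem:walls}
On an open chain, let $m=|x-y|$ and $\bar m=\max(m,1)$. Then
\begin{align}
&A\coloneqq\int_0^{\tau\bar m}\lambda(t)\,dt\gtrsim1,\label{eq:signal}\\
&\|f[g]\|_1^2\lesssim\lambda(t)+1/\bar m\quad\text{for }t\le\tau\bar m .\label{eq:noise}
\end{align}
\end{lemma}

To see why these hold, note that $\lambda$ is the probability that two independent particles, released at $x$ and $y$, occupy the same site. By time $\tau m$ they have exchanged order with constant probability, and they cannot do so without meeting. This gives Eq.~\eqref{eq:signal}. Up to that time only their fast fronts overlap, so the fringes of $g$ are too fine for an initial density pattern to imitate. This gives Eq.~\eqref{eq:noise}.

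\begin{proof}[Proof of Theorem~\ref{thm:main}]
Take a plain snapshot with probability $1/2$. Otherwise draw $t=(t_1,\dots,t_d)$ from a density $p$. Let $\Omega=\prod_i[0,\tau\bar m_i)$, let $A_i$ be the integral \eqref{eq:signal} for axis $i$, and set
\begin{equation}
w_j=\frac{2\,g_j\,\mathbf 1[t\in\Omega]}{p(t)\prod_iA_i}.
\end{equation}
Both $g$ and $f[g]$ factorize over the axes. Thus $\E B_{xy}=1$, and Lemma~\ref{lem:walls} gives
\[
\E\|w\|_2^2+\E\|f[w]\|_1^2\lesssim\frac1{\inf_\Omega p}\prod_i\frac{A_i+\tau}{A_i^2}\lesssim\frac1{\inf_\Omega p}.
\]
The plain snapshots give $V_{xx}\le2$ and contribute $\frac12\sum|o_{xx}|^2$ to $\sigma_O^2$. Lemma~\ref{lem:phase} with $p=(\tau r)^{-d}$ now proves (a).

For (b), take $p(t)\propto1/v(\lfloor t/\tau\rfloor)$ on $[0,\tau L)^d$. Monotonicity gives $p\ge1/[4\tau^dv(m)]$ on $\Omega$. The diagonal entries are covered because $v(0)\ge1/4$.
\end{proof}

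\subsection{Estimating observables with a fixed flight time}
If the walls are lowered before the flight, one time suffices for all runs and axes, and the constant becomes explicit. We model this by tunneling on $\Z^d$. By Eq.~\eqref{eq:cone} the atoms travel only about $2t$ sites.

\begin{theorem}\label{thm:fixed}
On $\Z^d$, with ideal phases, let all $t_i=r/4+r^{3/4}$. As $r\to\infty$, uniformly in $L$, weights $w\propto g$ give unbiased estimators with
\begin{equation}
\sw(r)\le(1+o(1))\,\frac{(\pi r)^d}4 .
\end{equation}
For large $r$, a second choice of weights, applied to the same data, gives unbiased estimators with $V_{xy}\lesssim r^d$ for all pairs of range at most $r$.
\end{theorem}

The proof is in Appendix~\ref{app:fixed}. For a chain with $L>2r$, the bound is asymptotically within a factor $\pi/2$ of the limit $(2r+1)/4$ for arbitrary single-copy measurements. For the full matrix the factor is $\pi$. The appendix also gives finite-size bounds. For example, Eqs.~\eqref{eq:tail} and \eqref{eq:finite} show that a chain with $N=100$ and $t=31.25$ has $\sw\le121$, against a lower bound of $25$.

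\subsection{Robustness to errors}
Suppose the true flight $W'$ is generated by a miscalibrated hopping Hamiltonian, with an error independent of the ideal phases. Equation~\eqref{eq:Q} then holds with $B'=W'^\dagger\diag(w)W'$, so
\begin{equation}
\E\hat Y_{xy}=(\E B'_{xy})\,C_{xy}.
\end{equation}
Such errors never mix different entries. Each entry is multiplied by a state-independent factor, which can be calibrated on a known state.

If the single-particle Hamiltonian error has norm $\nu$, then $\|W'-W\|\lesssim\nu r$. Since $|B'_{xy}-B_{xy}|\le2\|W'-W\|\,\|w\|_2$, the factor in Theorems~\ref{thm:main}(a) and \ref{thm:fixed} is $1+O(\nu r^{1+d/2})$, independently of $L$.

\section{Conclusions and Future Work}
Uniform tunneling and global cosine pulses measure correlations of range $r$ with variance $\Theta(r^d)$, and the threshold in evolution time is $r/4$. Local control would improve neither the variance scaling nor, at the same tunneling rate, the threshold.

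These results have three limitations. We have not optimized the constant in Theorem~\ref{thm:main}, so the numerically tuned scheme of KMM may remain preferable for nearest neighbors. Our protocol is time dependent, and we do not know whether a static quench can match it. Finally, we have treated only bilinears. A natural next goal is variance $O(r^{dk})$ for $2k$-point functions in time $O(r)$.

\appendix
\section{Free tunneling on the line}
On $\Z$ the propagator is $W_{ja}=G_{j-a}$, with $G_n=i^nJ_n(2t)$. Put $Z=4t$. Graf's addition theorem~\cite{Watson} reads
\begin{equation}\label{eq:graf}
\sum_jG_{j-x}\overline{G_{j-y}}\,e^{iqj}=e^{iq(x+y)/2}J_{x-y}\big(Z\sin\tfrac q2\big).
\end{equation}
By Parseval's identity, $\lambda=I_0(m)$ on the line, where
\begin{equation}
I_p(m)=\frac2\pi\int_0^{\pi/2}\sin^p\!\vartheta\;J_m(Z\sin\vartheta)^2\,d\vartheta .
\end{equation}
We use three bounds, valid for integers $n\ge0$:
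\begin{gather}
J_n(u)^2\le\frac2{\pi\sqrt{u^2-n^2}}\qquad(u>n),\label{eq:b1}\\
\int_0^uzJ_n(z)^2dz\le\frac u{\sqrt2},\label{eq:b2}\\
|J_n(z)|\le e^{-\beta n+|{\rm Re}\,z|\sinh\beta+|{\rm Im}\,z|\cosh\beta}\quad(\beta\ge0).\label{eq:b3}
\end{gather}
The first is in Ref.~\cite{Watson}, \S13.74. The integral in the second equals $2\sum_{l\ge0}(n+2l+1)J_{n+2l+1}(u)^2$ (Ref.~\cite{DLMF}, \S10.22). This is at most $\sum_{l\in\Z}|l|J_l(u)^2$. Now apply Cauchy--Schwarz with $\sum J_l^2=1$ and $\sum l^2J_l^2=u^2/2$. The third follows by shifting $p\to p-i\beta$ in $J_n(z)=\int e^{iz\sin p-inp}dp/2\pi$.

\section{Signal and noise between hard walls}\label{app:walls}
We prove Lemma~\ref{lem:walls}, taking $y=x+m$.

\emph{Bounded separations.---}For fixed $m$ we have $W_{xx}=1+O(t)$ and $W_{xy}=(it)^m/m!+O(t^{m+1})$, uniformly in $L$ and $x$. Since $\lambda\ge|W_{xx}W_{xy}|^2$, Eq.~\eqref{eq:signal} holds. Equation~\eqref{eq:noise} follows from $\|f[g]\|_1\le\|g\|_1\le1$. We may therefore assume that $m$ is large.

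\emph{Images.---}Call a quantity \emph{negligible} if it is $O(e^{-\kappa m})$ for a constant $\kappa>0$. Since $2t\le0.54m$, Eq.~\eqref{eq:cone} shows that $\sum_{|n|\ge m}|G_n|$ is negligible. The method of images gives
\[
W_{ja}=\sum_{l\in\Z}\big[G_{j-a-2l(L+1)}-G_{j+a-2l(L+1)}\big].
\]
Write $a^*=2L+2-a$, and define on all of $\Z$
\[
u_j=G_{j-x}-G_{j+x},\qquad v_j=G_{j-y}-G_{j-y^*}.
\]
All other images of $x$ and $y$ are farther than $m$ from the chain. On the chain, $W_{jx}$ and $W_{jy}$ therefore equal $u_j$ and $v_j$ up to errors negligible in $\ell^2$.

The product $\tilde g=u\bar v$ has negligible $\ell^1$ norm outside $[x,y]$, because one factor is negligible on each side. Hence $\|g-\tilde g\|_1$ is negligible. Moreover, $\tilde g$ is a signed sum of four terms $G_{j-x'}\overline{G_{j-y'}}$, with $x'\in\{x,-x\}$ and $y'\in\{y,y^*\}$. Each of them satisfies
\begin{equation}\label{eq:geom}
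y'-x'\ge m,\qquad\frac m2\le\frac{x'+y'}2\le L+1-\frac m2 .
\end{equation}

\emph{Signal.---}Let $T=\tau m$. The function $\psi(j,l)=W_{jx}W_{ly}$ solves the hopping equation on a square. Define
\[
F(t)=\sum_{j\ge l}|\psi(j,l)|^2,\qquad\mu(t)=\sum_j|\psi(j,j+1)|^2 .
\]
Probability enters the region $j\ge l$ only through the bonds joining $(j,j)$ to $(j-1,j)$ and $(j,j+1)$. The current through a bond is at most twice the product of the moduli at its ends. Thus $|\dot F|\le4\sqrt{\lambda\mu}$. Since $F(0)=0$,
\begin{equation}\label{eq:flux}
F(T)^2\le16\int_0^T\lambda\,dt\int_0^T\mu\,dt .
\end{equation}

Up to a negligible error, $\mu$ is at most a constant times a sum of four terms $I_0(n)$ with $n=y'-x'-1\ge m-1$. The recurrence $J_n=z(J_{n-1}+J_{n+1})/2n$ gives
\[
J_n^2\le\frac z{4n}\big(J_{n-1}^2+2J_n^2+J_{n+1}^2\big).
\]
By Eq.~\eqref{eq:b2}, the mean of $J_n^2$ over any interval $[0,z]$ is then at most $1/(\sqrt2n)$. Hence $\int_0^TI_0(n)dt\le T/(\sqrt2n)$ and $\int_0^T\mu\,dt\lesssim1$.

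It remains to show $F(T)\gtrsim1$. Fix a smooth nonzero $\chi\ge0$ with compact support in $\{p\in(0,\pi):\sin p>1/(4\tau)\}$. This is where $\tau>1/4$ is needed. Consider the free wave packet
\[
\varphi_j(t)=\int\frac{dp}{2\pi}\,\chi(p)\,e^{ip(j-x)+2it\cos p}.
\]
Let $S$ be the interval $[x+m/2,y]$. For $j\notin S$ and $t=T$, the derivative $j-x-2T\sin p$ of the phase has modulus $\gtrsim m+|j-x|$ on the support of $\chi$. One integration by parts shows that $\varphi(T)$ has $\ell^2$ norm $O(m^{-1/2})$ outside $S$.

The overlap of $\varphi$ with $u$ is conserved, and at $t=0$
\[
{\rm Re}\langle\varphi,u\rangle=\int\frac{dp}{2\pi}\,\chi(p)(1-\cos2px).
\]
This is positive for each $x\ge1$ and has a positive limit as $x\to\infty$, so it is $\gtrsim1$. For large $m$ it follows that $\sum_{j\in S}|W_{jx}(T)|^2\gtrsim1$. By reflection, the particle released at $y$ lies in $[x,y-m/2]$ with probability $\gtrsim1$. Therefore $F(T)\gtrsim1$, and Eq.~\eqref{eq:flux} proves Eq.~\eqref{eq:signal}.

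\emph{Noise.---}For $t\le m/5$, Eq.~\eqref{eq:overlap} makes $\|f[g]\|_1\le\|g\|_1$ negligible. So assume $0.8m\le Z\le1.08m$. For $1\le a\le L$ put
\[
\tilde W_{ja}=G_{j-a}-G_{j+a}-G_{j-a^*}.
\]
For $j$ in the chain, $\sum_a|W_{ja}-\tilde W_{ja}|$ is negligible. For every $j\in\Z$ we have $\sum_a|\tilde W_{ja}|^2\le3$. Up to an error negligible in $\ell^1$, it follows that
\begin{equation}
f[g]_a=\sum_{j\in\Z}\tilde g_j|\tilde W_{ja}|^2 .
\end{equation}
Expanding the square gives three kinds of terms.

(i) \emph{Squared terms.} The sites $a$, $-a$ and $a^*$ are all distinct as $a$ varies. These terms therefore contribute at most $\|s\|_1$, where $s$ is the convolution $\tilde g*|G|^2$. This sequence has negligible $\ell^1$ norm outside $[x-m,y+m]$. By Eq.~\eqref{eq:graf}, its Fourier transform is that of $\tilde g$ times $J_0(Z\sin\frac q2)$.

For $|\sin\frac q2|\le\frac12$, the transform of $\tilde g$ is negligible by Eqs.~\eqref{eq:graf}, \eqref{eq:b3} and \eqref{eq:geom}. For all other $q$, Eq.~\eqref{eq:b1} gives $J_0^2\lesssim1/m$. Up to negligible errors,
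\[
\|s\|_1^2\lesssim m\|s\|_2^2\lesssim\|\tilde g\|_2^2=\lambda .
\]

(ii) \emph{Cross terms of $-a$ and $a^*$.} These images are $2L+2$ apart. By Eq.~\eqref{eq:overlap}, their total contribution is $O(Le^{-\kappa L})$, which is negligible.

(iii) \emph{Cross terms of $a$ and one reflection.} By symmetry it suffices to treat $-a$. The terms with $a>m$ have a negligible sum, by Eq.~\eqref{eq:overlap}. For each $a\le m$, Eq.~\eqref{eq:graf} and Parseval's identity reduce the term to four integrals
\[
\int_{-\pi}^{\pi}\frac{dq}{2\pi}\,e^{iq(x'+y')/2}J_{y'-x'}(z)J_{2a}(z),\quad z=Z\sin\tfrac q2 .
\]
The integrand is entire and $2\pi$-periodic, so we may shift $q\to q+i\gamma$ with a small constant $\gamma>0$. By Eq.~\eqref{eq:geom}, the exponential then has modulus at most $e^{-\gamma m/2}$.

Where $\cos\frac q2\le0.42$, we have $|{\rm Im}\,z|\le0.46m\sinh\frac\gamma2$. Equation~\eqref{eq:b3} with $\beta=0$ bounds the integrand by
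\[
\exp\big[-\gamma m/2+0.92\,m\sinh(\gamma/2)\big].
\]
Elsewhere $|\sin\frac q2|<0.91$, so $|{\rm Re}\,z|\le0.99m$ for small $\gamma$. Taking $\beta=0.1$ for the first Bessel function and $\beta=0$ for the second gives the bound
\[
\exp\big[-(0.1-0.99\sinh0.1)\,m+O(\gamma m)\big].
\]
Since $0.99\sinh0.1<0.1$, both bounds are negligible for small enough $\gamma$. They remain so after summing over $a\le m$.

Together, (i)--(iii) prove Eq.~\eqref{eq:noise}.\hfill$\square$

\section{Variance at a fixed flight time}\label{app:fixed}
We prove Theorem~\ref{thm:fixed}. Use the classical series~\cite{Watson}
\[
J_m(z)^2=\sum_{n\ge m}\frac{(-1)^{n-m}(2n)!\,(z/2)^{2n}}{(n-m)!\,(n+m)!\,(n!)^2}
\]
and $\int_0^{\pi/2}\sin^{2n+1}\vartheta\,d\vartheta=4^n(n!)^2/(2n+1)!$. Comparing term by term with the series of $J_{2m}$ gives
\begin{equation}
I_1(m)=\frac{\Xi_m}{\pi Z},\qquad\Xi_m=\int_0^{2Z}J_{2m}(u)\,du .
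\end{equation}

Put $\nu=2m$ and $X=2Z$, and assume $X>\nu+1$. Bessel's equation reads $J_\nu=-\omega\,(uJ_\nu')'$ with $\omega=u/(u^2-\nu^2)$. Since $\int_0^\infty J_\nu=1$, integration by parts yields
\[
1-\Xi_m=X\omega(X)J_\nu'(X)+\int_X^\infty u\,\omega'J_\nu'\,du .
\]
The function $-u\omega'=\frac u2[(u-\nu)^{-2}+(u+\nu)^{-2}]$ decreases to zero. The second mean value theorem, the identity $2J_\nu'=J_{\nu-1}-J_{\nu+1}$ and Eq.~\eqref{eq:b1} then give
\begin{equation}\label{eq:tail}
|1-\Xi_m|\le\sqrt{\frac2\pi}\;\frac{\frac{X^2}{X^2-\nu^2}+\frac{4X^3}{(X^2-\nu^2)^2}}{[X^2-(\nu+1)^2]^{1/4}} .
\end{equation}
For $X=2r+8r^{3/4}$ and $m\le r$, this is $O(r^{-3/16})$.

Let $\Gamma=(\pi Z/\min_{m\le r}\Xi_m)^d$. Since $I_0\ge I_1$, every targeted pair has $\lambda\ge1/\Gamma$. Take plain snapshots with probability $p_0=1/(1+\Gamma)$, and otherwise use $w=g/[(1-p_0)\lambda]$. Diagonal terms contribute $|o_{xx}|^2/4p_0$ to $\sigma_O^2$, and Eq.~\eqref{eq:sO} handles the rest. We obtain
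\begin{equation}\label{eq:finite}
\sw(r)\le(1+\Gamma)/4,
\end{equation}
which proves the first claim.

For the second claim we remove long wavelengths from the weights, as in filtered back-projection. On each axis replace $g$ by
\[
g'_j=\tfrac14(2g_j-g_{j-1}-g_{j+1}).
\]
This multiplies its Fourier transform by $\sin^2\frac q2$. Hence $\langle g,g'\rangle=I_2$ and $\|g'\|_2^2=I_4\le I_2$. By Eq.~\eqref{eq:b2}, the region $\sin\vartheta<1/4$ contributes at most $2/(\sqrt{30}\,\pi Z)$ to $I_1$. For large $r$, therefore,
\[
I_2\ge\frac{\Xi_m-2/\sqrt{30}}{4\pi Z}\gtrsim\frac1r .
\]
Equations~\eqref{eq:graf} and \eqref{eq:b1} give $\|f[g']\|_2^2\le2I_3/(\pi Z)\le2I_2/(\pi Z)$. By Eq.~\eqref{eq:cone}, $f[g']$ has exponentially small $\ell^1$ norm beyond distance $2Z+1$ from $x$. Cauchy--Schwarz then gives $\|f[g']\|_1^2\lesssim I_2$.

Let $w$ be the product of the factors $g'/I_2$ over the axes, divided by $1-p_0$. Then $\E B_{xy}=1$, and Eq.~\eqref{eq:V} gives $V_{xy}\lesssim r^d$. Also $V_{xx}\le1/p_0\lesssim r^d$.\hfill$\square$

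\section{Random phases from global pulses}\label{app:pulse}
We prove Proposition~\ref{prop:pulse}. Lemma~\ref{lem:phase} uses the phases only through the averages $\E e^{is\cdot\theta}$, where
\[
s\cdot\theta=\theta_{a_1}+\theta_{a_2}-\theta_{a_3}-\theta_{a_4}.
\]
Suppose that these have modulus at most $\delta$ whenever $s\ne0$.

All the weights in question satisfy $\|w\|_1\lesssim r^d$. Unitarity and Eq.~\eqref{eq:cone} give $\sum_a|W_{ja}|\lesssim r^{d/2}$. Therefore
\[
\sum_{ab}|B_{ab}|\lesssim r^{2d},\qquad\sum_{x'y'}|\langle w^{xy},w^{x'y'}\rangle|\lesssim r^{3d}.
\]
By Eq.~\eqref{eq:Q}, the mean of $\hat Y_{xy}$ changes by $O(\delta r^{2d})$ and its second moment by $O(\delta r^{4d})$. By the row-sum bound on a Hermitian matrix, Eq.~\eqref{eq:sO} changes by $O(\delta r^{3d})\sum|o_{xy}|^2$. It thus suffices to take $\delta$ a small multiple of $\eps r^{-4d}$.

Terms involving a site farther than $\ell=O(r+\log(1/\delta))$ from $x$ obey these error bounds by Eq.~\eqref{eq:cone} alone. We need the condition on $s$ only within that distance.

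\emph{Imprint (A).---}Let $S(k)=\sum_as_ae^{ik\cdot a}$, so $|S|\le4$. For $M$ pulses of area $\alpha$,
\[
\E e^{is\cdot\theta}=\big[\E_kJ_0(\alpha|S(k)|)\big]^M .
\]
On $[0,4\alpha]$ we have $|J_0(u)|\le1-\kappa u^2$ for some $\kappa>0$. Hence $M=O(\log(1/\delta))$ suffices if $\E_k|S|^2\gtrsim1$. For $k$ uniform in the Brillouin zone, $\E_k|S|^2=\|s\|_2^2\ge2$. For a uniform laser angle,
\[
\E_k|S|^2=\sum_{ab}s_as_bJ_0(2\pi|a-b|)\ge(1-3/\pi)\|s\|_2^2 .
\]
Here we used that $s$ has at most four nonzero entries and that $|J_0(u)|\le1/\pi$ for $u\ge2\pi$, by Eq.~\eqref{eq:b1}.

\emph{Imprint (B).---}We call $k$ generic if $|\sin(k\cdot n)|\ge\kappa|n|^{-d-1}$ for some $\kappa>0$ and all nonzero $n\in\Z^d$. Almost every $k$ is generic, by the Borel--Cantelli lemma.

Write $u_i=e^{ik\cdot a_i}$. For distinct sites within the distance considered, $|u_i\pm u_j|\gtrsim\ell^{-d-1}$. If two terms of $s$ cancel, this bounds $|S|$ from below directly. Otherwise we use an identity for unit complex numbers,
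\[
|u_1+u_2||u_3-u_1||u_3-u_2|=\big|1-|u_1+u_2-u_3|^2\big| .
\]
It follows by expanding $(\bar u_1+\bar u_2)\bar u_3(u_3-u_1)(u_3-u_2)$. Since $u_1+u_2-u_3=S+u_4$, the right side is at most $4|S|$. In both cases $|S|\gtrsim\ell^{-3d-3}$.

Let the real and imaginary parts of $\alpha e^{i\phi}$ be independent centered Gaussians of variance $\alpha_0^2$. Then $\E e^{is\cdot\theta}=e^{-\alpha_0^2|S|^2/2}$, which is at most $\delta$ for $\alpha_0=O(\ell^{3d+3}\sqrt{\log(1/\delta)})$.

\emph{Removing the bias.---}For $r=L-1$ we have $\E\hat Y=(1+\mathcal E)C$, where $\mathcal E$ is a known $N^2\times N^2$ matrix with absolute row sums $O(\delta N^2)$. Thus $\|\mathcal E\|=O(\delta N^3)=o(1)$. The estimator $(1+\mathcal E)^{-1}\hat Y$ is exactly unbiased, and its $\sw$ is larger by at most a factor $(1-\|\mathcal E\|)^{-2}$.\hfill$\square$

\end{document}
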